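\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\Ii}{{\mathcal I}}
\newcommand{\Ll}{{\mathcal L}}
\newcommand{\Jet}{{\mathfrak J}^1}
\newcommand{\jet}{{\mathfrak j}^1}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\hJ}{\widehat J}
\newcommand{\hj}{\widehat j}
\newcommand{\hp}{\widehat p}
\newcommand{\bla}{\langle\!\langle}
\newcommand{\bra}{\rangle\!\rangle}
\newcommand{\blq}{[\![}
\newcommand{\brq}{]\!]}

\begin{document}

\title[Holomorphic Jacobi structures without Poissonization]
{Holomorphic Jacobi Structures\\ without Poissonization}
\author{Claude}
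\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, direct proof of the theorem of Vitagliano and Wade that
characterizes holomorphic Jacobi structures as Jacobi-Nijenhuis structures, and
as generalized contact structures, on a circle bundle. All the integrability
conditions are evaluated on jets of holomorphic sections. For the generalized
contact condition, one Dorfman-Jacobi bracket suffices. The same method
identifies the real and imaginary Lie algebroids of a holomorphic Jacobi
manifold.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the description of holomorphic Jacobi manifolds by real
geometry. Such a manifold is a complex manifold $X$ with a holomorphic line
bundle $L$ whose local holomorphic sections carry a Lie bracket $J$, of first
order in each argument. Holomorphic Poisson and holomorphic contact manifolds
are the basic examples.

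Laurent-Gengoux, Sti\'enon and Xu \cite[Theorem 2.7]{LSX} characterized
holomorphic Poisson structures in terms of Poisson-Nijenhuis structures and of
generalized complex structures. Vitagliano and Wade \cite[Section 3.5]{VW} found
the Jacobi counterpart. Here the real structures live on a real line bundle
$\ell$ over the circle bundle $\widehat M=\R\mathbb P(L^\ast)$, in line with
Kobayashi's construction for contact manifolds \cite{Ko}. Their result is
Theorem \ref{thm:main} below.

The proof in \cite{VW} has several stages. First $J$ is converted into a
homogeneous holomorphic Poisson structure on $L^\ast\smallsetminus\{0\}$. Then
the theorem of \cite{LSX} is applied; its generalized complex part rests in turn
on \cite{SX,Cr}. Finally, two transfer theorems carry homogeneous
Poisson-Nijenhuis and homogeneous generalized complex structures back to $\ell$.

We use none of these results. Our starting point is that sections of $L$ already
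are complex sections of $\ell$, and that the jets of the holomorphic ones,
together with their conjugates, span all jets of $\ell$. On these generators,
each of the three conditions of the theorem says that $J$ has type $(2,0)$,
preserves holomorphic sections, and satisfies the Jacobi identity on them. In
particular, the eigenbundle of the generalized contact structure is spanned by
pairs $(\Delta,4d\lambda)$, with $\lambda$ holomorphic and $\Delta$ acting on
holomorphic sections as $J(\lambda,-)$. The bracket of two such pairs displays
the last two properties at once.

Several ingredients have precedents. Testing on holomorphic and antiholomorphic
generators is the method of \cite[Lemmas 2.3, 2.5 and Proposition 2.6]{LSX}, and
Steps 1 and 3 of our proof are line bundle versions of the computations there.
In the Poisson case the eigenbundle is well known \cite{Gu,LSX}, and our spanning
pairs are modelled on Courant's admissible functions and their Hamiltonian vector
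fields \cite{Co}. Regarding sections as homogeneous functions is standard
\cite{V,VW2}. The contribution of this note is the direct argument on $\ell$, not
the theorems themselves.

There are three further sections. Section \ref{sec:basics} fixes the
definitions, and Section \ref{sec:main} proves the theorem. Section
\ref{sec:algebroids} recovers the description of the jet Lie algebroids given in
\cite[Section 4]{VW}.

Real operations are extended $\C$-multilinearly without change of notation, and a
superscript $\C$ denotes complexification. Sections may be local.

\section{Basic definitions and results}\label{sec:basics}

\subsection{Calculus on a line bundle}

Let $\ell\to N$ be a real line bundle. We write $D\ell$ for its bundle of
derivations, $\sigma:D\ell\to TN$ for the symbol, $\Jet\ell$ for its first jet
bundle, and $ds$ for the first jet of a section $s$. The $\ell$-valued pairing
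$\langle ds,\Delta\rangle=\Delta s$ is non-degenerate, and $\phi^\dag$ denotes
the adjoint of an endomorphism $\phi$ of $D\ell$. The Lie derivative
$\Ll_\Delta$ is the derivation of $\Jet\ell$ with symbol $\sigma(\Delta)$ such
that $\Ll_\Delta ds=d\Delta s$. By Cartan's formula,
$\Ll_\Delta\rho-d\langle\rho,\Delta\rangle$ is $C^\infty(N)$-linear in $\Delta$.

A \emph{bi-derivation} is a form $B:\wedge^2\Jet\ell\to\ell$. We put
$B(s,t)=B(ds,dt)$ and $B^\sharp\rho=B(\rho,-)\in D\ell$. The Jacobiator
\[
\Jac_B(s,t,u)=B(s,B(t,u))+B(t,B(u,s))+B(u,B(s,t))
\]
is skew-symmetric. As an operator on $u$ it is the derivation
$[B^\sharp ds,B^\sharp dt]-B^\sharp dB(s,t)$. Hence it depends only on the first
jets of $s,t,u$. If it vanishes, $B$ is a \emph{Jacobi bracket}.

Every bi-derivation defines a skew-symmetric bracket on $\Gamma(\Jet\ell)$,
\[
[\rho,\tau]_B=\Ll_{B^\sharp\rho}\tau-\Ll_{B^\sharp\tau}\rho-dB(\rho,\tau),
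\]
which satisfies
\begin{equation}\label{eq:koszul}
[ds,dt]_B=dB(s,t),\qquad
[\rho,f\tau]_B=f[\rho,\tau]_B+\sigma(B^\sharp\rho)(f)\,\tau .
\end{equation}
For a Jacobi bracket this gives a Lie algebroid $(\Jet\ell)_B$ with anchor
$\sigma\circ B^\sharp$.

\begin{remark}\label{rem:contact}\rm
The brackets of contact structures are exactly the Jacobi brackets that are
non-degenerate as forms on first jets (see \cite[Section 3]{V} and
\cite[Sections 2, 3]{VW1}). We recall the reason, which applies word for word in
the holomorphic category. Let $d_D$ be the differential of $\ell$-valued forms on
$D\ell$. A form $\theta:TN\to\ell$ is contact if and only if
$d_D(\theta\circ\sigma)$ is non-degenerate, and its bracket is the inverse of
this $2$-form. The inverse $\omega$ of a non-degenerate $B$ is closed if and only
if $\Jac_B=0$. Finally, Cartan's formula for the identity derivation shows that a
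closed $\omega$ equals $d_D(\theta\circ\sigma)$, where
$\theta\circ\sigma=\omega(\mathrm{id},-)$.
\end{remark}

\subsection{Jacobi-Nijenhuis and generalized contact structures}

Suppose that $B^\sharp\phi^\dag=\phi B^\sharp$. Then
$B_\phi:=B(\phi^\dag-,-)$ is a bi-derivation, and we put
\[
C(\rho,\tau)=\phi^\dag[\rho,\tau]_B-[\phi^\dag\rho,\tau]_B
-[\rho,\phi^\dag\tau]_B+[\rho,\tau]_{B_\phi}.
\]
This \emph{concomitant} is a skew-symmetric tensor, because the four terms
containing a derivative of $f$ that (\ref{eq:koszul}) produces in
$C(\rho,f\tau)$ cancel in pairs.

\begin{definition}
A pair $(B,\phi)$ is a \emph{Jacobi-Nijenhuis structure} if
$B^\sharp\phi^\dag=\phi B^\sharp$, $C=0$, $\Jac_B=0$, and the Nijenhuis torsion
of $\phi$ with respect to the commutator of derivations vanishes.
\end{definition}

The bundle $\D\ell=D\ell\oplus\Jet\ell$ carries a pairing and the Dorfman-Jacobi
bracket:
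\begin{align*}
\bla(\Delta,\rho),(\nabla,\tau)\bra
 &=\langle\tau,\Delta\rangle+\langle\rho,\nabla\rangle,\\
\blq(\Delta,\rho),(\nabla,\tau)\brq
 &=\bigl([\Delta,\nabla],\,\Ll_\Delta\tau-\Ll_\nabla\rho
   +d\langle\rho,\nabla\rangle\bigr).
\end{align*}
In particular,
\begin{equation}\label{eq:dorfman}
\blq(\Delta,ds),(\nabla,dt)\brq=([\Delta,\nabla],\,d\Delta t).
\end{equation}

\begin{definition}[\cite{VW1}]
A \emph{generalized contact structure} is a skew-symmetric endomorphism $\Ii$ of
$\D\ell$ with $\Ii^2=-1$ whose torsion
\[
\blq\Ii\alpha,\Ii\beta\brq-\blq\alpha,\beta\brq
-\Ii\blq\Ii\alpha,\beta\brq-\Ii\blq\alpha,\Ii\beta\brq
\]
vanishes.\footnote{The sign of the last term is misprinted in the arXiv version
of \cite{VW}.}
\end{definition}

Let $\Ii$ be skew-symmetric with $\Ii^2=-1$, and let $E\subset(\D\ell)^\C$ be its
$(-i)$-eigenbundle. The torsion is real. It vanishes on mixed pairs from $E$ and
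$\overline E$, and it equals $2i(\Ii+i)\blq\alpha,\beta\brq$ on sections of $E$.
So it vanishes if and only if $\Gamma(E)$ is closed under the bracket. It is
enough to check this on sections spanning $E$. Indeed, the bracket obeys the
Leibniz rule in its second argument, and it is skew-symmetric on $\Gamma(E)$,
because $E$ is isotropic and
$\blq\alpha,\beta\brq+\blq\beta,\alpha\brq=(0,d\bla\alpha,\beta\bra)$.

\subsection{Holomorphic Jacobi structures}

From now on $L$ is a holomorphic line bundle over a complex manifold $X=(M,j)$,
and \emph{the letters $\lambda,\mu,\nu$ stand for arbitrary local holomorphic
sections of $L$}. The bundle of first jets $\jet s$ of smooth sections splits as
\begin{equation}\label{eq:split}
\Jet_\R L=\Jet L\oplus\bigl((T^{0,1}M)^\ast\otimes L\bigr).
\end{equation}
Here $\Jet L$ is spanned by the $\jet\lambda$, and $df\otimes s$ stands for
$\jet(fs)-f\jet s$. A \emph{complex bi-derivation} of $L$ is a $\C$-bilinear form
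$J:\wedge^2\Jet_\R L\to L$. We write $\{s,t\}=J(\jet s,\jet t)$.

\begin{definition}\label{def:hol}
The pair $(L,J)$ is a \emph{holomorphic Jacobi structure} if $\Jac_J=0$ and
\begin{itemize}
\item[(T)] $J$ has type $(2,0)$, that is, $J(\rho,-)=0$ for all $\rho$ in the
second summand of (\ref{eq:split});
\item[(H)] $\{\lambda,\mu\}$ is holomorphic for all $\lambda,\mu$.
\end{itemize}
\end{definition}

This is the definition of \cite{VW}, where the conditions are written as
$[J,J]^{SJ}=0$, $J\in\Gamma(D^{2,0}L)$ and $\overline\partial J=0$. Indeed,
$[J,J]^{SJ}=\pm2\Jac_J$, and
$(\overline\partial J)(\lambda,\mu)=\overline\partial\{\lambda,\mu\}$.

\section{Holomorphic Jacobi structures and the circle bundle}\label{sec:main}

\subsection{Lifting a bi-derivation}

Let $\widetilde X=L^\ast\smallsetminus\{0\}$, with complex structure
$\widetilde j$. Let $\hp:\widehat M=\widetilde X/\R^\times\to M$ be the circle
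bundle $\R\mathbb P(L^\ast)$, and let $\ell\to\widehat M$ be the dual of its
tautological line bundle. Sections of $\ell$ are the functions on $\widetilde X$
with $s(r\epsilon)=rs(\epsilon)$ for all $r\in\R^\times$, and derivations of
$\ell$ are the $\R^\times$-invariant vector fields. Thus the fibers of $D\ell$
and $\Jet\ell$ at $[\epsilon]$ are identified with $T_\epsilon\widetilde X$ and
$T^\ast_\epsilon\widetilde X$, and $ds$ becomes the usual differential.

The endomorphism $\hj$ of $D\ell$ is the restriction of $\widetilde j$ to
invariant vector fields. It therefore squares to $-1$ and has no torsion. We have
\[
(\Jet\ell)^\C=F\oplus\overline F,\qquad F:=\ker(\hj^\dag-i),
\]
and $F$ corresponds to the covectors of type $(1,0)$.

A smooth section of $L$ is a fiberwise $\C$-linear function on $L^\ast$. So
\[
\Gamma(L)\subset\Gamma(\ell^\C),\qquad \ell^\C=\hp^\ast L,
\]
and $s\in\Gamma(L)$ is holomorphic if and only if $ds$ lies in $F$. In
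particular, $\overline\lambda$ makes sense as a section of $\ell^\C$.

\begin{lemma}\label{lem:jets}
The map $\kappa:\hp^\ast\Jet_\R L\to(\Jet\ell)^\C$, $\jet s\mapsto ds$, is
injective. It sends the first summand of (\ref{eq:split}) onto $F$, and the
second into $\overline F$. Hence the $d\lambda$ span $F$ and the
$d\overline\lambda$ span $\overline F$.
\end{lemma}

\begin{proof}
Take holomorphic coordinates $z^a$ on $X$ and a nowhere vanishing local
holomorphic section $w$ of $L$. Then $(z^a,w)$ are holomorphic coordinates on
$\widetilde X$, and $\kappa$ sends the frame $\jet w$, $dz^a\otimes w$,
$d\overline z^a\otimes w$ to $dw$, $w\,dz^a$, $w\,d\overline z^a$.
\end{proof}

A \emph{lift} of a complex bi-derivation $J$ of $L$ is a form
$P:\wedge^2(\Jet\ell)^\C\to\ell^\C$ with $P(s,t)=\{s,t\}$ for all
$s,t\in\Gamma(L)$. Equivalently, it is an extension of $J$ from the image of
$\kappa$ to the whole bundle. By Lemma \ref{lem:jets}, lifts exist. Moreover,
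there is a lift with $P(\overline F,-)=0$ if and only if (T) holds, and it is
then unique. \emph{If {\rm(T)} holds we take this lift, and otherwise we take any
lift.} In both cases we define real bi-derivations of $\ell$ by
\[
P=\hJ'+i\hJ .
\]

\begin{remark}\rm
In \cite{VW}, the bi-derivations $\hJ'$ and $\hJ$ are constructed for holomorphic
$J$, by restricting to homogeneous functions the real and imaginary parts of the
$(2,0)$ bi-vector $\Pi$ with $\Pi(d\lambda,d\mu)=\{\lambda,\mu\}$. The
restriction of $\Pi$ kills $\overline F$ and agrees with $J$ on $F$, so it is our
$P$. Our definition covers every complex bi-derivation, as the statement of the
theorem requires. The choice made when (T) fails is immaterial, since Step 1
below shows that all three conditions then fail.
\end{remark}

\subsection{The characterization theorem}

\begin{theorem}[Vitagliano and Wade \cite{VW}]\label{thm:main}
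For a complex bi-derivation $J$ of $L$, the following are equivalent:
\begin{enumerate}
\item $(L,J)$ is a holomorphic Jacobi structure;
\item $(\hJ,\hj)$ is a Jacobi-Nijenhuis structure, and $\hJ'=\hJ_{\hj}$;
\item $\Ii=\left(\begin{smallmatrix}\hj&\hJ^\sharp\\ 0&-\hj^\dag
\end{smallmatrix}\right)$ is a generalized contact structure, and
$\hJ'=\hJ_{\hj}$.
\end{enumerate}
Moreover, for any $J$ of type $(2,0)$, each of $\hJ$ and $\hJ'$ comes from a
contact structure if and only if $J$ comes from a holomorphic contact structure.
\end{theorem}

\begin{proof}
We show that each of (1), (2), (3) is equivalent to the conjunction of (T), (H)
and
\begin{itemize}
\item[(J)] $\Jac_J(\lambda,\mu,\nu)=0$ for all $\lambda,\mu,\nu$.
\end{itemize}
By Lemma \ref{lem:jets}, a tensor on $\Jet\ell$ can be tested on the jets of
holomorphic sections and of their conjugates.

\smallskip
\emph{Step 1: the type.}
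Condition (T) means that $P(\overline F,-)=0$, that is, $P(\hj^\dag-,-)=iP$. The
imaginary part of this equation is $\hJ(\hj^\dag-,-)=\hJ'$, and the real part
follows from it because $\hj^2=-1$. So (T) is equivalent to $\hJ'=\hJ_{\hj}$.
It is therefore part of all three conditions, and we assume it from now on.

The skew-symmetry of $\hJ'$ now gives $\hJ^\sharp\hj^\dag=\hj\hJ^\sharp$, whence
$\Ii^2=-1$. The skew-symmetry of $\hJ$ gives that of $\Ii$. Since
$2i\hJ=P-\overline P$ and $\overline P(F,-)=0$, we also have
\begin{equation}\label{eq:blocks}
\hJ(\rho,-)=\tfrac1{2i}P(\rho,-)\quad\text{for }\rho\in F,
\qquad \hJ(F,\overline F)=0 .
\end{equation}

\smallskip
\emph{Step 2: condition {\rm(1)}.}
The tensor $\Jac_P$ vanishes whenever one argument is $\overline\nu$, and it
restricts to $\Jac_J$ on $\Gamma(L)$. So (J) implies $\Jac_P=0$, hence
$\Jac_J=0$. Thus (1) is equivalent to (H) and (J).

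\smallskip
\emph{Step 3: condition {\rm(2)}.}
Let $C$ be the concomitant of $(\hJ,\hj)$. By (\ref{eq:koszul}) and
(\ref{eq:blocks}),
\[
C(d\lambda,d\overline\mu)=0,\qquad
C(d\lambda,d\mu)=(\hj^\dag-i-i+i)\,d\hJ(\lambda,\mu)
=\tfrac1{2i}(\hj^\dag-i)\,d\{\lambda,\mu\}.
\]
As $C$ is real and skew-symmetric, $C=0$ is equivalent to (H). Again by
(\ref{eq:blocks}),
\begin{equation}\label{eq:jac}
\Jac_{\hJ}(\lambda,\mu,\nu)=-\tfrac14\Jac_J(\lambda,\mu,\nu),\qquad
\Jac_{\hJ}(\lambda,\mu,\overline\nu)
=\tfrac1{2i}\hJ(\overline\nu,\{\lambda,\mu\}).
\end{equation}
Under (H) the second expression is zero. As $\Jac_{\hJ}$ is real and
skew-symmetric, its vanishing is then equivalent to (J). Since $\hj$ has no
torsion, (2) is equivalent to (H) and (J).

\smallskip
\emph{Step 4: condition {\rm(3)}.}
A pair $(\Delta,4\rho)$ lies in the $(-i)$-eigenbundle $E$ of $\Ii$ if and only
if $\rho\in F$ and $(\hj+i)\Delta+4\hJ^\sharp\rho=0$. For $\rho\in F$, by
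(\ref{eq:blocks}), the left-hand side pairs to zero with $d\overline\nu$, and to
$2i(\Delta\nu-P(\rho,d\nu))$ with $d\nu$. So, for $s\in\Gamma(L)$,
\begin{equation}\label{eq:E}
(\Delta,4ds)\in\Gamma(E)\iff
s\text{ is holomorphic and }\Delta\nu=\{s,\nu\}\text{ for all }\nu .
\end{equation}
These sections span $E$: subtracting a combination of the sections
$(P^\sharp d\lambda,4d\lambda)$ from any section of $E$ leaves one of the form
(\ref{eq:E}) with $s=0$. By (\ref{eq:dorfman}), two of them have bracket
\[
\blq(\Delta,4d\lambda),(\nabla,4d\mu)\brq
=\bigl([\Delta,\nabla],\,4d\{\lambda,\mu\}\bigr).
\]
Apply (\ref{eq:E}) to the right-hand side. The first requirement, for all
$\lambda,\mu$, is (H). Given (H), the second is
\[
\{\lambda,\{\mu,\nu\}\}-\{\mu,\{\lambda,\nu\}\}=\{\{\lambda,\mu\},\nu\},
\]
which is (J). So (3) is equivalent to (H) and (J).

\smallskip
\emph{Step 5: contact structures.}
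We assume only (T), and use Remark \ref{rem:contact}. By (\ref{eq:blocks}), the
form $\hJ$ is block diagonal, with block $J/2i$ on $F\cong\hp^\ast\Jet L$ and the
conjugate block on $\overline F$. So $\hJ$ is non-degenerate if and only if $J$
is non-degenerate on $\Jet L$.

Suppose that they are non-degenerate. If $J$ is holomorphic Jacobi, then $\hJ$ is
Jacobi by (2). Conversely, if $\hJ$ is Jacobi, then (\ref{eq:jac}) gives (J). It
also shows that $d\{\lambda,\mu\}$ lies in the $\hJ$-orthogonal of $\overline F$.
That orthogonal is $F$, so (H) holds. This proves the claim for $\hJ$. For
$\hJ'$, replace $J$ by $iJ$, whose lift is $iP=-\hJ+i\hJ'$.
\end{proof}

\section{The real and imaginary jet Lie algebroids}\label{sec:algebroids}

Let $(L,J)$ be a holomorphic Jacobi structure. Then $A=\Jet L$ is a holomorphic
Lie algebroid \cite[Section 4]{VW}. The sections $\jet\lambda$ span $A$ over
$\R$, and they determine the underlying real Lie algebroid $A_{\mathrm{Re}}$. The
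bracket is $[\jet\lambda,\jet\mu]=\jet\{\lambda,\mu\}$, and the anchor of
$\jet\lambda$ is the real vector field $\xi_\lambda$ such that
\[
\{\lambda,f\mu\}=\xi_\lambda(f)\,\mu+f\{\lambda,\mu\}
\]
for all local holomorphic functions $f$. The imaginary Lie algebroid
$A_{\mathrm{Im}}$ has its anchor precomposed with $i$, and its bracket of
holomorphic sections multiplied by $i$. In other words, it is the real Lie
algebroid of $iJ$.

An \emph{action} of a Lie algebroid $A$ on $\hp:\widehat M\to M$ is a
$C^\infty(M)$-linear Lie algebra homomorphism
$\Gamma(A)\to\mathfrak X(\widehat M)$ that lifts the anchor. The \emph{action Lie
algebroid} is the unique Lie algebroid structure on $\hp^\ast A$ whose anchor and
bracket on pull-back sections are the action and the bracket of $A$.

\begin{theorem}[Vitagliano and Wade \cite{VW}]
The Lie algebroids $A_{\mathrm{Re}}$ and $A_{\mathrm{Im}}$ act naturally on
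$\widehat M\to M$. Their action Lie algebroids are canonically isomorphic to
$(\Jet\ell)_{4\hJ'}$ and $(\Jet\ell)_{4\hJ}$, respectively.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:jets}, $\Phi=\re\circ\kappa:\hp^\ast A\to\Jet\ell$ is an
isomorphism of real vector bundles. It sends $\jet\lambda$ to $d\re\lambda$. Put
$B=4\hJ'=2(P+\overline P)$, which is a Jacobi bracket by Theorem \ref{thm:main}
applied to $iJ$. The real derivation
\[
Y_\lambda:=B(\re\lambda,-)=P(\lambda,-)+\overline P(\overline\lambda,-)
\]
satisfies $Y_\lambda\mu=\{\lambda,\mu\}$. Taking real parts gives
$B(\re\lambda,\re\mu)=\re\{\lambda,\mu\}$. Replacing $\mu$ by $f\mu$, with $f$
holomorphic, shows that $\sigma(Y_\lambda)$ projects to $\xi_\lambda$.

Hence the $C^\infty(M)$-linear map $\alpha\mapsto\Phi(\hp^\ast\alpha)$, from
$\Gamma(A_{\mathrm{Re}})$ to $\Gamma((\Jet\ell)_B)$, relates the anchors. By
(\ref{eq:koszul}) it preserves the brackets of the $\jet\lambda$, and so, by the
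Leibniz rule, all brackets. Composing it with the anchor of $(\Jet\ell)_B$ gives
an action, and $\Phi$ identifies the action Lie algebroid with $(\Jet\ell)_B$.
This is the natural action induced by the representation of $A$ on $L$, since
$Y_\lambda$ is the real linear vector field on $L^\ast$ that acts on holomorphic
sections of $L$ as $\{\lambda,-\}$.

For $A_{\mathrm{Im}}$, apply this to $iJ$. Since $\re(iP)=-\hJ$, the map $\Phi$
identifies the action Lie algebroid with $(\Jet\ell)_{-4\hJ}$. So $-\Phi$
identifies it with $(\Jet\ell)_{4\hJ}$.
\end{proof}

\end{document}
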